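# Non-Markovianity and the birth of Bell inequality violation from separable states in quantum dissipative systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish an exact link between non-Markovian dynamics and Bell non-locality. For any finite-dimensional open system, no completely positive map carries the dynamics from time $s$ to time $t$ if and only if some initial state of seven observers is fully separable at $s$ and violates a Bell inequality at $t$. A single copy of the open system is used, the dynamics need not be invertible, and the test involves no post-selection. The number of auxiliary qubits grows only logarithmically as the memory effect becomes weak, and the state has a positive partial transpose across every cut at all times. For an atom in a leaky cavity, this birth of non-locality is possible exactly when the cavity decay rate lies below the exceptional point. We also prove that the Clauser-Horne-Shimony-Holt (CHSH) inequality misses it over most of that range.

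## I. Introduction

Bell non-locality [1,2] is a stronger property than entanglement, and many entangled states admit a local hidden variable model [3]. Local noise can destroy both properties, while a memory in the environment can restore them. Such non-Markovian behaviour is commonly defined as the failure of the dynamical map to divide into completely positive (CP) steps [4], and it is often detected through a backflow of information [5].

Revivals of non-locality were seen to accompany memory effects in a qubit-oscillator system [6]. Thilagam and Usha Devi [7] examined two atoms in separate leaky cavities. They observed numerically that CHSH violation in one two-qubit partition occurs together with non-Markovian dynamics in an adjacent one, and that the exceptional point plays a special role. They left open whether the link is universal, and called for a rigorous treatment of larger partitions.

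Divisibility has since been characterized through state discrimination [8–10] and correlation backflows [11]. Kołodyński, Rana and Streltsov [12] showed that an increase of entanglement negativity detects every non-Markovian evolution that is invertible or acts on a qubit. For non-locality, the closest result is due to Settimo *et al.* [13]. They proved that the CHSH value, optimized over input states at each time, can revive only if divisibility fails in both the Schrödinger and the Heisenberg picture. They noted that this condition is not sufficient, and raised the multipartite case as an open direction.

The strongest revival one can ask of a given state is a passage from full separability to Bell violation. There is an evident obstacle. A weak memory effect changes the state very little, while the thresholds for entanglement and non-locality are usually far apart. For two-qubit Werner states the first is $1/3$, and projective measurements reveal no non-locality up to at least $1/2$ [3]. One therefore needs Bell inequalities that are almost as sharp as entanglement witnesses.

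We have two aims: *(a)* to construct such inequalities for a fixed number of observers, and to deduce that non-Markovianity is necessary and sufficient for the birth of non-locality from a separable state; *(b)* to apply this result to the model of Ref. [7], and to show that the CHSH inequality cannot serve the same purpose.

Section II recalls the model and describes the multipartite arrangement. Section III states the main theorem. In Section IV we construct the Bell inequality and complete the proof. Section V treats the atom-cavity-reservoir system, and Section VI contains our conclusions.

## II. Atom-cavity-reservoir model and dynamical maps

Let $S$ be a finite-dimensional open system, and let $\Phi_t$ be the CP, trace-preserving map that describes its evolution from time $0$ to time $t$. Sections III and IV assume nothing more.

Our example is the model of Ref. [7]. A two-level atom is coupled resonantly, with strength $V$, to an initially empty cavity of decay rate $\lambda_c$. The amplitude for the atom to remain excited is

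$$
\xi_t=e^{-\lambda_ct/4}\Big[\cos\Omega t+\frac{\lambda_c}{4\Omega}\sin\Omega t\Big],\qquad \Omega=\sqrt{V^2-\lambda_c^2/16}. \tag{1}
$$

The exceptional point is at $\lambda_c=4V$. Up to a local phase, $\Phi_t$ is the amplitude damping map $\mathcal A_u$ with $u=u_t=\xi_t^2$:

$$
\mathcal A_u(\rho)=K_u\rho K_u+(1-u)\,\sigma_-\rho\,\sigma_+,\qquad K_u=|0\rangle\langle0|+\sqrt u\,|1\rangle\langle1| . \tag{2}
$$

### A. Multipartite system of seven observers

Each of seven observers holds a register of $r$ qubits. The first observer also holds $S$ and a finite-dimensional ancilla $R$. We write $d=\dim(S\otimes R)$. Only $S$ evolves, so that $\rho(t)=(\Phi_t\otimes\mathrm{id})\rho(0)$. Identity maps are omitted below.

A positive operator is *fully separable* if it is a sum of tensor products of positive operators, with one factor for each observer. Measurement statistics are *local* if they are a mixture of products of single-observer response functions. Fully separable states always give local statistics.

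We say that *non-locality is born between $s$ and $t$* if $\rho(s)$ is fully separable and $\rho(t)$ violates a Bell inequality.

## III. Non-Markovianity based on divisibility

We call the step from $s$ to $t$ *non-Markovian* if there is no CP map $\Gamma$ with

$$
\Phi_t=\Gamma\circ\Phi_s . \tag{3}
$$

When $\Phi_s$ is invertible, $\Gamma=\Phi_t\Phi_s^{-1}$ is unique and trace preserving, so this is the definition of Ref. [4]. Otherwise $\Gamma$ need preserve the trace only on the range of $\Phi_s$, as in Ref. [10].

**Theorem 1.** *The step from $s$ to $t$ is non-Markovian if and only if there is an initial state of seven observers for which non-locality is born between $s$ and $t$. The state can be chosen to have a positive partial transpose across every bipartition of the observers at all times. Registers of $r\le C\ln(2d/c)$ qubits suffice, where $C$ is an absolute constant and $c$ is defined in Eq. (4).*

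One direction is immediate. If Eq. (3) holds with $\Gamma$ CP, then $\rho(t)=\Gamma\rho(s)$, and $\Gamma$ maps products of positive operators to products of positive operators. Full separability at $s$ therefore persists at $t$.

The other direction begins with a standard duality argument, of the kind used in Refs. [8,10].

**Lemma 1.** *If the step is non-Markovian and $\dim R=\dim S$, there are a Hermitian operator $X$ with $\|X\|\le1$ and a projector $\pi$, both on $S\otimes R$, such that*

$$
\Phi_s(X)\ge0,\qquad \mathrm{Tr}[\pi\,\Phi_t(X)]=-c<0 . \tag{4}
$$

*Proof.* Consider the convex cone $\mathcal C=\{\Phi_s^*(E):E\ge0\}$ of operators on $S\otimes R$, where the star denotes the adjoint map. We may restrict $E$ to the support of $\Phi_s(\mathbb 1)$. On that support, $\mathrm{Tr}\,\Phi_s^*(E)=\mathrm{Tr}[E\,\Phi_s(\mathbb 1)]$ is at least a positive multiple of $\mathrm{Tr}E$. Hence $\mathcal C$ is closed.

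Let $\pi$ project onto a maximally entangled state. By Choi's theorem, every $E\ge0$ equals $\Gamma^*(\pi)$ for some CP map $\Gamma$. Thus $\Phi_t^*(\pi)\in\mathcal C$ would imply Eq. (3). A hyperplane therefore separates $\Phi_t^*(\pi)$ from $\mathcal C$, and its normal vector, rescaled, is the required $X$. ∎

The proof of Theorem 1 will use only Eq. (4), so any $R$, $X$ and $\pi$ that satisfy it may be substituted.

## IV. Violation of a seven-party Bell inequality

### A. Measurements and Bell function

Let $\Theta$ be the set of twelve unit vectors in the plane at multiples of $\pi/6$. They lie on six axes. For $v\in\Theta$ put $\sigma_v=v_1\sigma_z+v_2\sigma_x$.

A setting $x$ specifies one axis for each of an observer's $r$ qubits. An outcome is a string $w\in\Theta^r$ whose string of axes $[w]$ equals $x$. The corresponding projector is

$$
P_w=\bigotimes_{i=1}^r\frac{\mathbb 1+\sigma_{w_i}}2 .
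$$

A response function $p(w|x)$ defines a distribution $\nu(w)=6^{-r}p(w|[w])$ on $\Theta^r$, under which $[w]$ is uniform. We call distributions with this property *admissible*.

Fix $0<\epsilon\le1/2$, to be specified later. For $k,w\in\Theta^r$ and any distribution $\nu$ on $\Theta^r$, define

$$
f(k,w)=\prod_{i=1}^r(1+2\epsilon\,k_i\cdot w_i)\ge0,\qquad A_\nu(k)=\sum_w\nu(w)f(k,w). \tag{5}
$$

A uniform $v\in\Theta$ has mean zero and covariance matrix $I/2$. For uniform $k$ it follows that

$$
\mathbb E_kf(k,w)=1,\qquad \mathbb E_kf(k,w)f(k,w')=\prod_i(1+2\epsilon^2\,w_i\cdot w_i'). \tag{6}
$$

The same two moments give the quantum counterpart of $A_\nu$:

$$
Y(k)=6^{-r}\sum_wf(k,w)P_w=\bigotimes_i(\mathbb 1+\epsilon\,\sigma_{k_i}). \tag{7}
$$

Let $\tau$ denote the normalized trace on the register qubits, and set

$$
F=\mathbb E_kf(k,w)^2=(1+2\epsilon^2)^r,\qquad Q=\tau[Y(k)^2]=(1+\epsilon^2)^r .
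$$

Now draw strings $k^{l,j}\in\Theta^r$ uniformly and independently, for $l=1,\dots,M$ and $j=1,\dots,7$. Once drawn, they are fixed coefficients of the Bell function

$$
\mathcal B=\frac1M\sum_{l=1}^M6^{-7r}\sum_{w^1,\dots,w^7}p\big(w^1,\dots,w^7\,\big|\,[w^1],\dots,[w^7]\big)\prod_{j=1}^7f(k^{l,j},w^j). \tag{8}
$$

For a product of response functions this reduces to

$$
\mathcal B(\nu_1,\dots,\nu_7)=\frac1M\sum_l\prod_jA_{\nu_j}(k^{l,j}). \tag{9}
$$

We also use Eq. (9) for distributions that are not admissible.

### B. The local bound

We first show that the second moment of $A_\nu$ is exponentially smaller than its quantum analogue $Q$. This is a concentration bound of parallel-repetition type [16], which we prove with the conditioning technique of Ref. [17].

**Lemma 2.** *For all sufficiently small $\epsilon$ and all $r\ge1/\epsilon$, every admissible $\nu$ satisfies*

$$
\mathbb E_kA_\nu(k)^2\le L:=\exp(0.83\,\epsilon^2r). \tag{10}
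$$

*Proof.* Put $\beta=2\epsilon^2\le1/16$ and $w\cdot w'=\sum_iw_i\cdot w_i'$. By Eq. (6),

$$
1\le\mathbb E_kA_\nu^2\le Z:=\sum_{w,w'}\nu(w)\nu(w')\,e^{\beta\,w\cdot w'} .
$$

Let $(w,w')$ have the law $\mu=\nu(w)\nu(w')e^{\beta w\cdot w'}/Z$. Its relative entropy is $D(\mu\|\nu\otimes\nu)=\beta\,\mathbb E_\mu[w\cdot w']-\ln Z$. Hence

$$
\ln Z\le\beta\,\mathbb E_\mu[w\cdot w'],\qquad D(\mu\|\nu\otimes\nu)\le\beta r. \tag{11}
$$

The second inequality implies that the mutual information satisfies $I(w;w')\le\beta r$. By admissibility and data processing, it also implies that $x=[w]$ and $x'=[w']$ each have relative entropy at most $\beta r$ with respect to the uniform law.

Let $b=\lceil\sqrt\beta\,r\rceil$, so that $b\le2\sqrt\beta\,r\le r/2$. Put the coordinates in a uniformly random order and choose one of the first $b$ positions uniformly. Let $i$ be the coordinate at that position, $T$ the set of preceding coordinates, and $U=(w'_a)_{a\in T}$. Given $T$, $i$ and $U$, define three $\ell_1$ distances:

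- $\delta_1$, between the law of $(w_i,w_i')$ and the product of its marginals;
- $\delta_2$, between the law of $x_i$ and the uniform law;
- $\delta_3$, between the law of $x_i'$ and the uniform law.

By the chain rule, the quantities $I(w;w_i'|U)$ for the first $b$ positions sum to at most $\beta r$. The average of $I(w_i;w_i'|U)$ is therefore at most $\sqrt\beta$. Pinsker's and Jensen's inequalities give $\mathbb E\,\delta_1\le\sqrt2\,\beta^{1/4}$.

Conditioning on $U$ raises the mean relative entropy of $x$ by $I(x;U)\le b\ln12$. Relative entropy with respect to a product law is at least the sum of those of the marginals. Moreover, $i$ is uniform among the at least $r/2$ coordinates outside $T$. The mean conditional relative entropy of $x_i$ is thus at most

$$
\frac2r(\beta r+b\ln12)\le12\sqrt\beta .
$$

The same holds for $x_i'$. Hence $\mathbb E\,\delta_2$ and $\mathbb E\,\delta_3$ are at most $\sqrt{24}\,\beta^{1/4}$.

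Six consecutive vectors of $\Theta$ have a sum of length $1/\sin(\pi/12)$. For any unit vector $e$, the mean of $|e\cdot v|$ over the six axes is therefore at most $\sqrt\gamma$, where

$$
\gamma=\frac1{36\sin^2(\pi/12)}=\frac{2+\sqrt3}{9}.
$$

It follows that the conditional means of $w_i$ and $w_i'$ have lengths at most $\min(1,\sqrt\gamma+\delta_2)$ and $\min(1,\sqrt\gamma+\delta_3)$. The conditional mean of $w_i\cdot w_i'$ is then at most $\gamma+\delta_1+\delta_2+\delta_3$.

Since $i$ is uniform, averaging gives $\mathbb E_\mu[w\cdot w']\le r(\gamma+12\beta^{1/4})$. By Eq. (11),

$$
\ln Z\le\epsilon^2r\,(2\gamma+24\beta^{1/4}).
$$

As $2\gamma<0.8294$, the lemma follows for small $\epsilon$. ∎

We now fix $\epsilon$ once and for all, small enough that Lemma 2 holds and that

$$
\theta:=\frac1r\ln\frac{Q^7}{FL^6}=(7-2-6\times0.83)\,\epsilon^2+O(\epsilon^4)>0 . \tag{12}
$$

This inequality determines the number of observers. Note also that $L\le F$.

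The next lemma is a soft-covering estimate [18] that holds for all local strategies at once. It combines Maurey's sampling argument [19] with a lower-tail bound for non-negative variables [20].

**Lemma 3.** *Let $r\ge1/\epsilon$. With probability at least $9/10$ over the strings $k^{l,j}$, all local statistics satisfy*

$$
\mathcal B\ge1-\delta,\qquad \delta=102\sqrt{rFL^6/M}. \tag{13}
$$

*Proof.* Put $J=\lceil F/L\rceil\le2F/L$. Fix seven lists of $J$ points of $\Theta^r$, and let $\hat\nu_1,\dots,\hat\nu_7$ be their empirical distributions. Then $\mathcal B(\hat\nu)$ is an average of $M$ independent non-negative variables, with mean $1$ and second moment

$$
m_2=\prod_j\mathbb E_kA_{\hat\nu_j}^2 .
$$

The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$, together with the exponential Markov inequality, gives

$$
\Pr[\mathcal B(\hat\nu)\le1-z]\le\exp(-Mz^2/2m_2).
$$

There are $12^{7rJ}$ choices of lists, and $\ln(10\cdot12^{7rJ})\le20rJ$. With probability at least $9/10$, all choices therefore satisfy

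$$
\mathcal B(\hat\nu)\ge1-\sqrt{40\,rJ\,m_2/M}. \tag{14}
$$

Fix strings $k^{l,j}$ for which this holds, and let $\nu_1,\dots,\nu_7$ be admissible. Draw the entries of the $j$th list from $\nu_j$, all independently. Since Eq. (9) is multilinear, the mean of $\mathcal B(\hat\nu)$ is $\mathcal B(\nu)$.

By Lemma 2, the mean of $\mathbb E_kA_{\hat\nu_j}^2$ is at most $L+F/J\le2L$. The mean of $m_2$ is thus at most $(2L)^7$. Averaging Eq. (14) and using Jensen's inequality, we obtain

$$
\mathcal B(\nu)\ge1-\sqrt{10240\,rFL^6/M}\ge1-\delta .
$$

The bound extends to all local statistics by convexity. ∎

### C. Violation close to the maximally mixed state

When all observers measure the projectors $P_w$, Eq. (7) gives the Bell operator

$$
G=\frac1M\sum_lY_l,\qquad Y_l=\bigotimes_{j=1}^7Y(k^{l,j}).
$$

If the first observer instead outputs uniformly random signs, the first tensor factor of each $Y_l$ is replaced by $\mathbb 1$. Call the resulting operators $Y_l'$ and $G'$. Both $G$ and $G'$ have normalized trace $1$.

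We violate Eq. (13) by subtracting a sum of product projectors from the identity. This resembles the construction of states from unextendible product bases [21], with random products as in Ref. [22].

**Proposition 1.** *There are absolute constants $\kappa>0$ and $r_0$ with the following property. For each $r\ge r_0$ one can choose $M$ and the strings $k^{l,j}$ so that Eq. (13) holds, together with an operator $\alpha$ on the registers such that:*

1. *$0\le\alpha\le\mathbb 1$ and $\tau(\alpha)<1$, and $\alpha$ is a positive combination of tensor products of real one-qubit projectors;*
2. *the numbers $\Delta=\tau[(G-\mathbb 1)\alpha]$ and $\Delta'=\tau[(G'-\mathbb 1)\alpha]$ satisfy*

$$
\Delta>0,\qquad |\Delta'|\le e^{-\kappa r}\Delta,\qquad \delta\le e^{-\kappa r}\Delta . \tag{15}
$$

*Proof.* The eigenvalues of $Y(k)$ are $y_h=(1+\epsilon)^h(1-\epsilon)^{r-h}$ for $h=0,\dots,r$. The corresponding spectral projectors have normalized traces $p_h=2^{-r}\binom rh$. Since $\sum_hp_hy_h^2=Q$, we can fix $h$ so that $p=p_h$ and $y=y_h$ obey

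$$
py^2\ge Q/(r+1). \tag{16}
$$

Let $\Pi(k)$ be the spectral projector for this eigenvalue. It is a sum of products of real one-qubit projectors. Averaging over the signs of the vectors $k_i$ shows that $\mathbb E_k\Pi(k)=p\,\mathbb 1$ and $\mathbb E_kY(k)=\mathbb 1$. Set

$$
M=\lceil p^{-7}\rceil,\qquad \Pi_l=\bigotimes_j\Pi(k^{l,j}),\qquad \alpha_0=\sum_l\Pi_l,\qquad \alpha=\frac{\alpha_0}{7r}.
$$

Then $\mathbb E\,\alpha_0=Mp^7\,\mathbb 1$ and $\tau(\alpha_0)=Mp^7\le2$.

*The norm of $\alpha$.* We use the matrix Chernoff bound [23]. Consider a sum of independent positive $N\times N$ matrices of norm at most $1$, whose mean has norm $\mu_0$. For $z\ge\mu_0$, the sum has norm at least $z$ with probability at most $N(e\mu_0/z)^z$.

Here $N=2^{7r}$ and $\mu_0\le2$. Taking $z=7r$ with $r\ge2$, we find that $\alpha\le\mathbb 1$ except with probability less than $1/10$.

*The overlaps.* Separating diagonal from off-diagonal terms gives

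$$
\tau[(G-\mathbb 1)\alpha_0]=p^7(y^7-1)+\frac1M\sum_{l\ne l'}z_{ll'},\qquad z_{ll'}=\tau[(Y_{l'}-\mathbb 1)\Pi_l]. \tag{17}
$$

Each $z_{ll'}$ has mean zero conditionally on either of its two samples. Two such terms are therefore uncorrelated unless they involve the same pair of indices.

Expand $Y_{l'}-\mathbb 1=\sum_{I\ne\emptyset}\epsilon^{|I|}\sigma_I$, where $\sigma_I$ is the product of the chosen spin operators on the set $I$ of qubits. Averaging over their signs removes the cross terms in $z_{ll'}^2$. The $\sigma_I$ are orthonormal with respect to $\tau$, so Bessel's inequality gives

$$
\mathbb E\,z_{ll'}^2\le\mathbb E\sum_I\tau(\sigma_I\Pi_l)^2\le\tau(\Pi_l^2)=p^7 .
$$

The last term of Eq. (17) thus has variance at most $2p^7$. By Chebyshev's inequality, its modulus is at most $5p^{7/2}$ except with probability $2/25$. The same argument applies to $G'$, with diagonal term $p^7(y^6-1)$.

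These failure probabilities and that of Lemma 3 sum to less than one. We fix strings for which all the estimates hold.

*Comparison of sizes.* Put $g=(py)^7$. Equations (12), (13) and (16) give

$$
\frac1y\le\Big(\frac{r+1}Q\Big)^{1/2},\qquad
\frac{p^{7/2}}g\le\Big(\frac{r+1}Q\Big)^{7/2},\qquad
\frac\delta g\le102\sqrt{r(r+1)^7}\;e^{-\theta r/2}.
$$

All three bounds decay exponentially in $r$. Hence $7r\Delta/g\to1$, while $7r|\Delta'|/g$ and $7r\delta/g$ decay exponentially. This proves Eq. (15). ∎

Consider the state proportional to $\mathbb 1-c'\alpha$, with $e^{-\kappa r}<c'\le1$. It gives

$$
\mathcal B=1-\frac{c'\Delta}{1-c'\tau(\alpha)}\le1-c'\Delta<1-\delta , \tag{18}
$$

so it is non-local. In contrast, $\mathbb 1+c'\alpha$ is fully separable for every $c'\ge0$. Along this line of states, the distance between the separable and the non-local region vanishes exponentially in $r$.

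### D. Proof of Theorem 1

Take $X$, $\pi$ and $c$ from Eq. (4), and let $r\ge r_0$ be the least integer with $e^{-\kappa r}\le c/4d$. Since $c\le d$, we have $r\le C\ln(2d/c)$ for an absolute constant $C$.

As in Ref. [12], we correlate the open system with auxiliary systems. Here the initial state is

$$
\rho(0)=\frac{\mathbb 1\otimes\mathbb 1+X\otimes\alpha}{2^{7r}\mathcal N},\qquad \mathcal N=d+\tau(\alpha)\,\mathrm{Tr}X\in(0,2d]. \tag{19}
$$

It is positive because $\|X\otimes\alpha\|\le1$. At time $s$,

$$
\rho(s)\propto\Phi_s(\mathbb 1)\otimes\mathbb 1+\Phi_s(X)\otimes\alpha ,
$$

which is fully separable by Eq. (4) and Proposition 1.

At time $t$, observers $2,\dots,7$ measure the projectors $P_w$. The first observer uses the measurement operators

$$
\pi\otimes P_w+(\mathbb 1-\pi)\otimes2^{-r}\mathbb 1 .
$$

That is, she measures her register if she finds $\pi$ on $S\otimes R$, and outputs random signs otherwise. No run is discarded.

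The Bell operator is $\pi\otimes G+(\mathbb 1-\pi)\otimes G'$. Since $\tau(G)=\tau(G')=1$,

$$
\mathcal B-1=\frac{-c\,\Delta+\mathrm{Tr}[(\mathbb 1-\pi)\Phi_t(X)]\,\Delta'}{\mathcal N}.
$$

The trace in the numerator has modulus at most $\|X\|_1\le d$. By Eq. (15),

$$
\mathcal B-1\le-\frac{3c\Delta}{8d}<-\frac{c\Delta}{4d}\le-\delta .
$$

Thus $\rho(t)$ violates the Bell inequality (13).

Finally, $\alpha$ is invariant under transposition of any set of qubits. For any bipartition, transposing the side that does not contain the first observer leaves the state unchanged at all times. ∎

The construction also resolves the hierarchy of $m$-positive propagators introduced in Ref. [24].

**Corollary 1.** *Let $\Phi_s$ be invertible. Give $S$ and an $m$-level ancilla to an eighth observer, who holds nothing else. Non-locality can be born between $s$ and $t$ if and only if $\Gamma=\Phi_t\Phi_s^{-1}$ is not $m$-positive.*

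*Proof.* An $m$-positive $\Gamma$ preserves full separability. Otherwise there is $X'\ge0$ on $S\otimes\mathbb C^m$ with $\Gamma(X')\not\ge0$. Then a multiple $X$ of $\Phi_s^{-1}(X')$ satisfies Eq. (4) for some projector $\pi$.

Use the state (19), and let the eighth observer measure only $\{\pi,\mathbb 1-\pi\}$. The outcome $\pi$ leaves the registers in a state proportional to $a\mathbb 1-c\alpha$, with $a=\mathrm{Tr}[\pi\Phi_t(\mathbb 1)]$. We have $a\le d$, and $a\ge c$ because $\mathbb 1+X\ge0$. This state is non-local by Eq. (18).

Local statistics remain local when conditioned on the outcome of an observer with a single setting. The eight-party statistics are therefore non-local. ∎

For $m=1$, the open system is alone in its laboratory and is measured in one fixed way.

## V. Application to the atom-cavity-reservoir system

We return to Eqs. (1) and (2). If $u_t\le u_s$, the step is itself amplitude damping, up to a phase, and is Markovian. If $u_t>u_s$, no ancilla $R$ is needed. Choose

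$$
X=|1\rangle\langle1|-(1-u_s)|0\rangle\langle0|,\qquad \pi=|0\rangle\langle0| .
$$

Then $\mathcal A_u(X)=u|1\rangle\langle1|+(u_s-u)|0\rangle\langle0|$, so Eq. (4) holds with $c=u_t-u_s$.

Differentiating Eq. (1) gives

$$
\dot\xi_t=-\frac{V^2}{\Omega}\,e^{-\lambda_ct/4}\sin\Omega t .
$$

For $\lambda_c\ge4V$, the amplitude decreases monotonically to zero. For $\lambda_c<4V$, it vanishes at the times $t_n=[n\pi-\arctan(4\Omega/\lambda_c)]/\Omega$, $n\ge1$. On each interval $(t_n,n\pi/\Omega)$ the population $u_t$ then rises to the maximum $e^{-n\pi\lambda_c/2\Omega}$. Theorem 1 yields the following.

**Corollary 2.** *For the atom, non-locality can be born between $s$ and $t$ if and only if $u_t>u_s$. Such times $s<t$ exist if and only if $\lambda_c<4V$.*

The exceptional point is known to mark the onset of information backflow in this model [14,15]. Corollary 2 shows that it is also the exact boundary for the birth of Bell non-locality.

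### A. Limits of the CHSH inequality

**Proposition 2.** *Let one observer hold the atom and any finite-dimensional ancilla, and let a second observer hold any finite-dimensional system. Suppose that $\rho(s)$ is separable, $u_s>0$, and*

$$
u_t-u_s\le(3-2\sqrt2)(1-u_s). \tag{20}
$$

*Then $\rho(t)$ satisfies the CHSH inequality for all measurements.*

*Proof.* By convexity it suffices to consider observables with eigenvalues $\pm1$. Put

$$
W=2-(A_0B_0+A_0B_1+A_1B_0-A_1B_1).
$$

We first construct an operator $H\ge0$ such that every separable operator $\omega$ satisfies

$$
(1-2^{-1/2})\,\mathrm{Tr}\,H\omega\le\mathrm{Tr}\,W\omega\le(1+2^{-1/2})\,\mathrm{Tr}\,H\omega . \tag{21}
$$

Jordan's lemma splits each observer's space into irreducible blocks of dimension at most two (see Ref. [25]). It suffices to define $H$ on each pair of blocks. If either block is one-dimensional, then $W\ge0$ there, and we set $H=W$.

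Otherwise all four observables are traceless. The matrix of Pauli coefficients of the CHSH operator has rank at most two and squared Frobenius norm $4$. In suitable local bases [26],

$$
W=2(1-a_1\,\sigma_z\otimes\sigma_z-a_2\,\sigma_x\otimes\sigma_x),\qquad a_1^2+a_2^2=1,\quad a_1\ge a_2\ge0 .
$$

Set $H=2(1-a_1\,\sigma_z\otimes\sigma_z)$. On product states,

$$
|\langle\sigma_x\otimes\sigma_x\rangle|\le1-|\langle\sigma_z\otimes\sigma_z\rangle|\le\langle H\rangle/2 .
$$

Since $a_2\le2^{-1/2}$, Eq. (21) follows.

We may assume $u_t>u_s$. The operators

$$
\omega_0=K_{u_t/u_s}\,\rho(s)\,K_{u_t/u_s},\qquad \omega_1=\frac{1-u_s}{u_s}\,\sigma_-\rho(s)\,\sigma_+
$$

are separable. Equation (2) gives

$$
\omega_0-\omega_1=K_{u_t}\rho(0)K_{u_t}\ge0,\qquad \rho(t)=\omega_0-\frac{u_t-u_s}{1-u_s}\,\omega_1 .
$$

In particular $\mathrm{Tr}\,H\omega_1\le\mathrm{Tr}\,H\omega_0$. Since $(1-2^{-1/2})/(1+2^{-1/2})=3-2\sqrt2$, Eqs. (20) and (21) imply $\mathrm{Tr}\,W\rho(t)\ge0$. ∎

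Now take $1.09V\le\lambda_c<4V$. Any revival has $u_t\le e^{-\pi\lambda_c/2\Omega}<3-2\sqrt2$, and $u_t-u_s\le u_t(1-u_s)$, so Eq. (20) holds. Apart from the isolated instants $s=t_n$, no state that is separable at $s$ can later violate the CHSH inequality, whatever ancillas are used. The inequality (13) detects a birth of non-locality in every one of these revivals.

## VI. Discussion and Conclusion

We have shown that a step of a finite-dimensional open evolution is non-Markovian exactly when it can turn a fully separable state of seven observers into a Bell non-local one. This gives a universal, two-way form of the link observed in Ref. [7]. As in that work, the memory acts in one subsystem and the non-locality involves its neighbours, which here are the registers.

Compared with Ref. [12], the theorem replaces an increase of negativity by a passage from separability to Bell violation, and it covers non-invertible maps in every dimension. The negativity of our states is zero at all times, so the non-locality is carried by bound entanglement, a phenomenon known from Ref. [27].

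The theorem also applies to the eternally non-Markovian qubit dynamics of Ref. [28]. For that dynamics neither the fidelity distance nor the trace distance between qubit states ever revives [12], yet non-locality can be born in every interval $0<s<t$.

There is no conflict with Ref. [13]. That work chooses a new optimal input state at each time, whereas we follow one state. In our setting, Schrödinger-picture divisibility alone decides the question.

The result is one of principle. The Bell inequality is obtained by a probabilistic argument, the violation is small, and the constant $C$ supplied by the proof is extremely large. The registers are assumed to be noiseless, and we do not claim genuine multipartite non-locality. The number seven comes from the estimate (12), and we do not know whether it is optimal. In particular, it remains open whether two observers suffice with inequalities other than CHSH.
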